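\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\divisor}{div}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fM}{\mathfrak M}
\let\phi\varphi

\begin{document}

\title[Geometrically non-reduced varieties]{The structure theorem for geometrically non-reduced varieties: a correction and a short proof}
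\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the structure theorem of Ji and Waldron for geometrically non-reduced varieties, in a corrected form. We show that the original statement is false. It becomes true, under the same hypotheses, once its linear system is replaced by one lying in an explicit multiple of the same divisor class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The generic fibre $X$ of a fibration between normal varieties is normal. In characteristic $p>0$, an inseparable extension of its ground field can destroy normality, and even reducedness. This is recorded by the canonical class: if $\phi\colon Y\to X$ is the normalisation of the reduced base change, then
\[
K_Y+(p-1)C\sim\phi^*K_X
\]
for an effective Weil divisor $C$. For curves this goes back to Tate \cite{Tate}. In any dimension, effectivity is due to Tanaka \cite{Tanaka} and the factor $p-1$ to Patakfalvi and Waldron \cite{PW}.

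Ji and Waldron \cite[Theorem 1.1]{JW} singled out a linear system inside $|C|$ and made six assertions about it. These say that its fixed part detects non-normality, that its movable part detects non-reducedness, and that the movable part induces the universal fibration whose generic fibre stays reduced.

That theorem cannot be proved as stated. For every $p\geq3$ we give examples in which \emph{no} linear system has all six properties, one of them for the base change $K^{1/p}/K$. We therefore prove two corrected versions, both under the original hypotheses. The first keeps the linear system and changes the fibration. The second keeps all six assertions and changes the linear system.

\subsection{Canonical bundle formula}

Let $X$ be a variety over $K$ and let $L/K$ be purely inseparable. Call a dominant rational map $X\dashrightarrow T$ of $K$-varieties \emph{$L$-reduced} if its generic fibre remains reduced after the base change from $K(T)$ to $K((T\otimes_KL)_{\red})$. Call it a \emph{rational fibration} if $K(T)$ is algebraically closed in $K(X)$.

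\begin{theorem}\label{thm:main}
Let $K$ be finitely generated over a perfect field of characteristic $p>0$, and let $K\subseteq L\subseteq K^{1/p}$ be an intermediate field. Let $X$ be a normal projective $K$-variety with $H^0(X,\cO_X)=K$. Write $Y$ for the normalisation of $Z=(X\otimes_KL)_{\red}$, and $q$ for the degree of $\phi\colon Y\to X$.

Then $Y$ carries a canonical linear system $\fC$ of Weil divisors with
\begin{equation}\label{eq:cbf}
K_Y+(p-1)\fC\sim\phi^*K_X,
\end{equation}
whose fixed part $\fF$ and movable part $\fM$ have these properties.
\begin{enumerate}
\item $\fF=0$ if and only if $Z$ is regular in codimension one.
\item $\fF$ and the conductor divisor of $Y\to Z$ have the same support.
\item $X\otimes_KL$ is reduced if and only if $\fM$ has dimension $0$ over $L$. When $H^0(Y,\cO_Y)=L$, which is automatic for $L=K^{1/p}$, this is equivalent to $\fM=0$.
\end{enumerate}
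The generically surjective map $\cO_X\otimes_KL\to\phi_*\cO_Y$ defines a rational map $\gamma$ from $X$ to the Grassmannian of rank $q$ quotients of the $K$-vector space $L$. Let $f\colon X\dashrightarrow V$ be the Stein factorisation of $\gamma$, and $W$ the normalisation of $(V\otimes_KL)_{\red}$.
\begin{enumerate}
\setcounter{enumi}{3}
\item $f$ is $L$-reduced.
\item For every $L$-reduced rational fibration $X\dashrightarrow T$, the map $f$ factors as $X\dashrightarrow T\dashrightarrow V$.
\item There is a natural map $g\colon Y\dashrightarrow W$, and $\fM=g^*\fM_W$, where $\fM_W$ is the movable system attached to $V$ and $L/K$.
\end{enumerate}
\end{theorem}

The linear system and the numbering are those of \cite[Theorem 1.1]{JW}. That statement differs from ours in two places. It asserts the equivalence with $\fM=0$ in (3) for every $L$. It also uses, in place of $f$, the Stein factorisation $f_{\fM}\colon X\dashrightarrow V_{\fM}$ of the map induced by $\fM$.

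The restriction to fibrations in (5) is omitted from the statement in \cite{JW}, but it is assumed where (5) is proved, at the end of \cite[\S6]{JW}. It is necessary (Example \ref{ex:finite}), and we always read (5) with it. Arbitrary maps are covered by Proposition \ref{prop:universal}.

Theorem \ref{thm:main} recovers the original assertions about $\fC$ in every case in which they are true.

\begin{corollary}\label{cor:original}
The map $f_{\fM}$ factors through $f$, so it always satisfies \textup{(5)}. The following are equivalent:
\begin{itemize}
\item[(a)] all six original assertions hold for $\fC$;
\item[(b)] $f_{\fM}$ is $L$-reduced;
\item[(c)] $f_{\fM}=f$, up to birational equivalence of the targets.
\end{itemize}
They hold if $K(V_{\fM})L$ is algebraically closed in $K(Y)$.
\end{corollary}

The case $L=K^{1/p}$ of (1)--(3), which is the form used in \cite{WZ}, thus needs no change. We do not examine the applications of (4) and (6) made in \cite{JW}.

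\subsection{A multiple of the divisor class}

The original statement is correct as a statement about $\mathbb Q$-linear systems. We leave aside the trivial case $L=K$.

\begin{theorem}\label{thm:multiple}
In the setting of Theorem \ref{thm:main}, let $L\neq K$, let $C\in\fC$, and put $N=q(p-1)/2$. There is a canonical linear system $\fC'\subseteq|NC|$, so that
\[
K_Y+(p-1)\tfrac1N\fC'\sim_{\mathbb Q}\phi^*K_X,
\]
whose fixed part $\fF'$ and movable part $\fM'$ satisfy all six original assertions. Explicitly:
\begin{itemize}
\item \textup{(1)} and \textup{(2)} hold for $\fF'$;
\item $\fM'=0$ if and only if $X\otimes_KL$ is reduced;
\item the Stein factorisation of the map induced by $\fM'$ is $f$, so it satisfies \textup{(4)} and \textup{(5)};
\item $\fM'=g^*\fM'_W$.
\end{itemize}
\end{theorem}

\subsection{The method and earlier work}

Choose a $p$-basis of $K(Y)$ over $K(X)$ inside $L$, and expand each element of $L$ as a polynomial in it. The coefficients of these polynomials define $\gamma$, and their first derivatives define $\fM$. Parts (4) and (5) are then a dimension count, and (3) and (6) follow by differentiating. This replaces the essential part of a base change, the comparison of saturated foliations in towers, and the passage to the generic fibre in \cite[\S\S5--6]{JW}. We use no result of \cite{JW}, and no quotients by foliations or flattening.

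Several ingredients are not new. The description of $\fC$ by differential forms comes from \cite[\S5]{JW} and is made explicit by Chen, Wang and Zhang \cite[\S3.2]{CWZ}, who refer back to \cite{JW} for the hard direction of (3). Our proof of (1) and (2) shortens that of \cite[\S4]{JW} and keeps its idea of using the support of $\Omega_{Y/Z}$. Lemma \ref{lem:pbasis} is an easy case of a theorem of Kimura and Niitsuma \cite{KN}, and Proposition \ref{prop:cbf} is Ekedahl's formula \cite[Corollary 3.4]{Ekedahl}; we prove both.

The differentiation in Lemma \ref{lem:key} is the usual argument behind Jacobson's Galois correspondence. The field $E_0$ of Section \ref{sec:universal} is a field of definition in the sense of Weil \cite{Weil}. Minimal subfields retaining the inseparability of a function field were studied by Deveney and Mordeson \cite{DM}. The filtration in Lemma \ref{lem:det} is, for the Frobenius morphism, the one studied by Sun \cite{Sun}. Our counterexamples exploit the growth of the field of constants under normalised base change, for which see \cite{Schroer,Tanaka}.

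\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes conventions. The parts of Theorem \ref{thm:main} are located as follows:
\begin{itemize}
\item formula \eqref{eq:cbf} in Section \ref{sec:cbf};
\item (1) and (2) in Section \ref{sec:fixed};
\item (3) in Section \ref{sec:movable};
\item (4), (5) and (6), with Corollary \ref{cor:original}, in Section \ref{sec:universal}.
\end{itemize}
Section \ref{sec:multiple} proves Theorem \ref{thm:multiple}, and Section \ref{sec:examples} contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}

Varieties are integral. On a normal projective variety, the global functions form the algebraic closure of the ground field in the function field. An open set is \emph{big} if its complement has codimension at least two.

\subsection{Linear systems}

Let $Y$ be a normal projective variety over a field $L$. A linear system on $Y$ is given by a non-zero $L$-space $\Lambda$ of sections of a reflexive sheaf of rank one. Its members are the divisors of the non-zero elements of $\Lambda$. The fixed part is the largest divisor contained in every member, and subtracting it leaves the movable part $\fM$. We set $\dim\fM=\dim_L\Lambda-1$, and write $\fM=0$ when the only member of $\fM$ is the zero divisor.

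For $0\neq\sigma\in\Lambda$, call $R=\Lambda/\sigma\subseteq K(Y)$ a \emph{space of ratios}. It determines $\fM$: the members are $\divisor(h)+D$ for $0\ne h\in R$, where $D$ is the least divisor making all of these effective. The image of the map induced by $\fM$ has function field $L(R)$. As $1\in R$,
\begin{equation}\label{eq:zero}
\dim\fM=0\iff R=L,\qquad\quad \fM=0\iff R\subseteq H^0(Y,\cO_Y).
\end{equation}

The pullback of a movable system along a dominant rational map is the movable system with the same ratios. For a base point free system this is the ordinary pullback.

\subsection{Stein factorisation}

The Stein factorisation of a rational map from $X$ to a projective variety is $X\dashrightarrow V$, where $V$ is the normalisation of the closed image in the algebraic closure of its function field inside $K(X)$. Only the birational class of $V$ will matter.

\subsection{Purely inseparable extensions}

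Let $A\subseteq B$ be rings of characteristic $p$ with $B^p\subseteq A$. Elements $t_1,\dots,t_r\in B$ form a \emph{$p$-basis} if the monomials $t^\alpha$ with $0\leq\alpha_i<p$ form an $A$-basis of $B$. Then $B=A[T_1,\dots,T_r]/(T_i^p-t_i^p)$, and $\Omega_{B/A}$ is free on the $dt_i$.

\begin{lemma}\label{lem:pbasis}
A finite extension $A\subseteq B$ of discrete valuation rings with $B^p\subseteq A$ has a $p$-basis.
\end{lemma}

\begin{proof}
Join the fraction fields by a tower of extensions of degree $p$, and intersect it with $B$. This gives discrete valuation rings $A=B_0\subset\dots\subset B_r=B$, each free of rank $p$ over the one before. At each step either the ramification index or the residue degree is $p$. Take $t_i\in B_i$ to be a uniformiser in the first case, and a lift of a generator of the residue extension in the second. By Nakayama's lemma, $1,t_i,\dots,t_i^{p-1}$ is a basis of $B_i$ over $B_{i-1}$.
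\end{proof}

\section{Canonical bundle formula}\label{sec:cbf}

\subsection{Notational conventions}

We keep the setting of Theorem \ref{thm:main}, with $K$ finitely generated over the perfect field $k$.
\begin{itemize}
\item $E=K(X)$ and $F=K(Y)=EL$. Thus $K$ is algebraically closed in $E$, $F^p\subseteq E$, and $q=[F:E]=p^r$ for some $r$.
\item $\nu\colon Y\to Z$ is the normalisation. Since $X$ is normal, $\cO_Y^p\subseteq\cO_X$, so $\phi$ and $\nu$ are finite universal homeomorphisms.
\item $a_1,\dots,a_r\in L$ is a $p$-basis of $F/E$, found by adjoining elements of $L$ to $E$ one at a time. The $E$-derivations $\partial_i$ of $F$ are defined by $\partial_ia_j=\delta_{ij}$.
\item $U\subseteq Y$ is a big open set such that $U$ and $\phi(U)$ are regular and $\cO_Y$ has a $p$-basis over $\cO_X$ locally on $U$. It exists by Lemma \ref{lem:pbasis}. Determinants are formed on $U$ and extended reflexively.
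\item $V_{\fM}$ is defined as in \cite{JW}. Its function field consists of the elements of $E$ that are algebraic over $L(R)$, where $R$ is a space of ratios for $\fM$.
\end{itemize}
The variety $X$ is the generic fibre of a morphism of $k$-varieties. Hence, on the regular locus, $\Omega_{X/k}$ is locally free of rank $\operatorname{trdeg}_kE$ and has determinant $\cO_X(K_X)$. The same applies to $Y$.

\subsection{Construction}

\begin{definition}
Let $\fC$ be the linear system given by the $L$-span of the sections
\[
d\ell_1\wedge\dots\wedge d\ell_r\in H^0(Y,\det\Omega_{Y/X}),\qquad \ell_1,\dots,\ell_r\in L.
\]
\end{definition}

This involves no choices, and the span contains $da_1\wedge\dots\wedge da_r\neq0$.

\begin{proposition}\label{prop:cbf}
Every $C\in\fC$ satisfies $K_Y+(p-1)C\sim\phi^*K_X$.
\end{proposition}

\begin{proof}
Let $\Fr$ be the absolute Frobenius of $Y$. The rule $t\mapsto1\otimes d(t^p)$ is an $\cO_X$-derivation $\cO_Y\to\Fr_*\phi^*\Omega_{X/k}$. It induces the map $\delta$ in the sequence
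\[
0\to\Fr^*\Omega_{Y/X}\xrightarrow{\ \delta\ }\phi^*\Omega_{X/k}\to\Omega_{Y/k}\to\Omega_{Y/X}\to0
\]
of vector bundles on $U$. If $t_1,\dots,t_r$ is a local $p$-basis, then
\[
\Omega_{Y/k}=\bigl(\phi^*\Omega_{X/k}/\langle1\otimes d(t_i^p)\rangle\bigr)\oplus\bigoplus_i\cO_Y\,dt_i.
\]
This gives exactness, apart from the injectivity of $\delta$. The two middle terms have equal rank, so the image of $\delta$ has rank $r$ and $\delta$ is injective too. Taking determinants gives $pC-\phi^*K_X+K_Y-C\sim0$.
\end{proof}

\section{The fixed part of the linear system}\label{sec:fixed}

We use the standard fact that a universally closed, universally injective, unramified morphism is a closed immersion \cite[Tag 04XV]{Stacks}.

\begin{proposition}[Theorem \ref{thm:main} (1), (2)]\label{prop:fixed}
A prime divisor of $Y$ lies in $\fF$ if and only if $\nu$ is not an isomorphism at its generic point $y$.
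\end{proposition}

\begin{proof}
The divisor is not in $\fF$ exactly when some $d\ell_1\wedge\dots\wedge d\ell_r$ generates $\det\Omega_{Y/X}$ at $y$. By Nakayama's lemma, this says that the $d\ell$ with $\ell\in L$ generate the free module $\Omega_{Y/X,y}$. As $\cO_Z=\cO_X[L]$, the quotient of $\Omega_{Y/X}$ by these forms is $\Omega_{Y/Z}$. So the condition is that $\nu$ be unramified at $y$.

If it is, then $\nu$ is a closed immersion over a neighbourhood of $\nu(y)$. Since $\nu$ is surjective and $Z$ is reduced, it is an isomorphism there. The converse is clear.
\end{proof}

The prime divisors in the proposition are the components of the conductor divisor. They correspond to the non-regular codimension one points of $Z$. This gives (1) and (2).

\section{The movable part of the linear system}\label{sec:movable}

We first express reducedness in terms of degrees.

\begin{lemma}\label{lem:degree}
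A dominant rational map $X\dashrightarrow T$ with $K(T)=E'$ is $L$-reduced if and only if $[E'L:E']=q$. In particular, $X\otimes_KL$ is reduced if and only if $[L:K]=q$.
\end{lemma}

\begin{proof}
The function field of $(T\otimes_KL)_{\red}$ is $E'L$. Let $\Spec A$ be a non-empty affine open set of the generic fibre. Then $A\otimes_{E'}E'L$ embeds in its localisation $E\otimes_{E'}E'L$, so one is reduced exactly when the other is. The latter is a local Artinian $E$-algebra of dimension $[E'L:E']$ with residue field $F$. It is reduced exactly when this dimension equals $[F:E]$.
\end{proof}

Dividing by $da_1\wedge\dots\wedge da_r$ gives the following space of ratios for $\fM$:
\[
R=\operatorname{span}_L\{\det(\partial_i\ell_j):\ell_1,\dots,\ell_r\in L\}\subseteq F.
\]
It contains $\partial_i\ell$ for all $i$ and all $\ell\in L$: take $\ell_i=\ell$, and $\ell_j=a_j$ for $j\neq i$.

\begin{lemma}\label{lem:key}
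Let $K\subseteq E'\subseteq E$, with $E'$ algebraically closed in $E$, and put $F'=E'L$. Then
\[
[F':E']=q\iff R\subseteq F'.
\]
In this case $a_1,\dots,a_r$ is a $p$-basis of $F'/E'$, and the space $R$ formed from $F'/E'$ equals the one formed from $F/E$.
\end{lemma}

\begin{proof}
The $q$ monomials $a^\alpha$ lie in $F'$ and are linearly independent over $E'$. If $[F':E']=q$, they are a basis. The $\partial_i$ then restrict to the corresponding derivations of $F'/E'$. This gives $R\subseteq F'$ and the last assertion.

Conversely, let $R\subseteq F'$. Each $\partial_i$ kills $E'$ and maps $L$ into $F'$, so it preserves $F'$. Write a non-zero $h\in F'$ as $\sum e_\alpha a^\alpha$ with $e_\alpha\in E$, and choose $\alpha$ of greatest total degree with $e_\alpha\neq0$. Then
\[
\alpha_1!\cdots\alpha_r!\,e_\alpha=\partial_1^{\alpha_1}\cdots\partial_r^{\alpha_r}h\in F'\cap E=E'.
\]
The factorials are invertible, so $e_\alpha\in E'$. Subtract $e_\alpha a^\alpha$ from $h$ and repeat. It follows that the $a^\alpha$ span $F'$ over $E'$.
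\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(3)}]
By the two lemmas with $E'=K$, the scheme $X\otimes_KL$ is reduced if and only if $R=L$. Now apply \eqref{eq:zero}. Finally, $H^0(Y,\cO_Y)^p\subseteq H^0(X,\cO_X)=K$, so $H^0(Y,\cO_Y)=L$ when $L=K^{1/p}$.
\end{proof}

\section{The universal property}\label{sec:universal}

Expand each $\ell\in L$ in the basis $a^\alpha$ of $F/E$:
\begin{equation}\label{eq:expand}
\ell=\sum_\alpha e_\alpha(\ell)\,a^\alpha,\qquad e_\alpha(\ell)\in E.
\end{equation}
Let $E_0\subseteq E$ be the field generated over $K$ by all the $e_\alpha(\ell)$.

Complete the $a^\alpha$ to a $K$-basis of $L$. The coefficients of the added basis vectors are the affine coordinates of $\gamma$, in the chart of the Grassmannian where the $a^\alpha$ give a basis of the quotient. So $E_0$ is the function field of the image of $\gamma$, and $K(V)$ is the algebraic closure of $E_0$ in $E$.

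\begin{proposition}\label{prop:universal}
A dominant rational map $X\dashrightarrow T$ is $L$-reduced if and only if $E_0\subseteq K(T)$, that is, if and only if $\gamma$ factors through it.
\end{proposition}

\begin{proof}
Put $E'=K(T)$. By Lemma \ref{lem:degree}, the map is $L$-reduced exactly when the $q$ independent elements $a^\alpha$ span $E'L$ over $E'$. Since $L$ spans $E'L$ over $E'$, this means that all the coefficients in \eqref{eq:expand} lie in $E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(4), (5), (6)}]
Part (4) holds because $E_0\subseteq K(V)$. In (5), the field $K(T)$ contains $E_0$ and is algebraically closed in $E$, so it contains $K(V)$.

For (6), the variety $V$ is normal and projective with $H^0(V,\cO_V)=K$, so $\fM_W$ is defined. The inclusion $K(W)=K(V)L\subseteq F$ gives $g$. By (4) and Lemma \ref{lem:degree}, $[K(W):K(V)]=q$. Lemma \ref{lem:key} now shows that $\fM$ and $\fM_W$ have the same ratios.
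\end{proof}

\begin{remark}
One may replace $V$ by a normal projective model on which the $p$-th powers of a basis of $R$ define a morphism. As $W$ is normal, $\fM_W$ is then base point free, and the pullback in (6) is the ordinary one.
\end{remark}

Taking $T=\Spec K$ in Proposition \ref{prop:universal} also gives
\begin{equation}\label{eq:point}
X\otimes_KL\text{ is reduced}\iff E_0=K\iff V=\Spec K.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:original}]
Put $E'=K(V_{\fM})$. Since $R\subseteq K(V)L$, the elements of $E'$ are algebraic over $K(V)$. Hence $E'\subseteq K(V)$, which is the first claim.

Clearly (a) implies (b), and (b) implies (c) by (5). Assume (c). Then (4)--(6) hold for $f_{\fM}$. By \eqref{eq:zero} and $R^p\subseteq E'$, we have $\fM=0$ exactly when $V_{\fM}=\Spec K$. So \eqref{eq:point} gives the original form of (3), and (a) follows.

If $E'L$ is algebraically closed in $F$, then $R^p\subseteq E'$ forces $R\subseteq E'L$. Lemmas \ref{lem:key} and \ref{lem:degree} then give (b).
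\end{proof}

\section{A multiple of the divisor class}\label{sec:multiple}

Assume $L\neq K$. Then $r\geq1$, and $N=q(p-1)/2$ is a positive integer.

\begin{definition}
Let $\fC'$ be the linear system given by the $L$-span of the sections
\[
\phi^*(\ell_1\wedge\dots\wedge\ell_q)\in H^0(Y,\det\phi^*\phi_*\cO_Y),\qquad\ell_1,\dots,\ell_q\in L.
\]
\end{definition}

\begin{lemma}\label{lem:det}
On $U$ we have $\det\phi^*\phi_*\cO_Y\cong(\det\Omega_{Y/X})^{\otimes N}$.
\end{lemma}

\begin{proof}
For a local $p$-basis $t_1,\dots,t_r$, put $\tau_i=1\otimes t_i-t_i\otimes1$. Then
\[
\phi^*\phi_*\cO_Y=\cO_Y\otimes_{\cO_X}\cO_Y=\cO_Y[\tau_1,\dots,\tau_r]/(\tau_1^p,\dots,\tau_r^p).
\]
Filter by powers of the ideal of the diagonal. The associated graded bundle is the quotient of $\Sym\Omega_{Y/X}$ by the $p$-th powers of linear forms. It is obtained from $\Omega_{Y/X}$ through the representation of the algebraic group $\mathrm{GL}_r$ on $\mathbb F_p[\tau_1,\dots,\tau_r]/(\tau_i^p)$.

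The determinant of this representation is a character, so it equals $\det^m$ for some $m$. Evaluating on scalar matrices gives $rm=\sum_\alpha|\alpha|=rq(p-1)/2$. Thus $m=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multiple}]
The lemma gives $\fC'\subseteq|NC|$.

Let $A\subseteq B$ be the local rings of $X$ and $Y$ at a prime divisor. The divisor is not in $\fF'$ exactly when some $\ell_1,\dots,\ell_q\in L$ form an $A$-basis of $B$. By Nakayama's lemma this means $A[L]=B$, that is, $\nu$ is an isomorphism there. This gives (1) and (2).

Divide the sections by the wedge product of the $a^\alpha$. The resulting space of ratios $R'$ is spanned over $L$ by the $q\times q$ determinants $\det(e_\alpha(\ell_j))$. These lie in $E_0$ and include every $e_\alpha(\ell)$, so $L(R')=E_0L$. The elements of $E$ algebraic over this field form $K(V)$. Hence the Stein factorisation attached to $\fM'$ is $f$, which satisfies (4) and (5).

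By \eqref{eq:zero}, $\fM'=0$ exactly when $E_0$ is algebraic over $K$, that is, when $E_0=K$. So \eqref{eq:point} gives (3). Finally, the $a^\alpha$ are also a basis of $K(W)/K(V)$, with the same expansions \eqref{eq:expand}. Thus $R'$ is a space of ratios for $\fM'_W$, which gives (6).
\end{proof}

\section{Examples}\label{sec:examples}

Fix a perfect field $k$ of characteristic $p$. The system $\fM$ sees only the first derivatives of the polynomials \eqref{eq:expand}, whereas $\gamma$ sees all their coefficients. A quadratic polynomial is enough to separate the two.

\begin{example}[The original (4) and (6) fail for $L=K^{1/p}$]\label{ex:surface}
Let $p\geq3$. With $a,x,y,z$ independent variables, put
\[
F=k(a,x,y,z),\quad E=k(a^p,x,y,z),\quad b=x+ya+\tfrac12za^2,\quad c=y+za.
\]
Then $F=k(a,b,c,z)$. In these coordinates, the $E$-derivation of $F$ sending $a$ to $1$ is
\[
\partial=\frac{\partial}{\partial a}+c\frac{\partial}{\partial b}+z\frac{\partial}{\partial c},
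\]
and its kernel is $E$. (The analogous derivation with two terms describes the Fermat curve of degree $p$; see \cite[\S2]{WZ}.) We claim that
\begin{equation}\label{eq:constants}
E\cap k(a,b,c)=k(a^p,b^p,c^p).
\end{equation}
Indeed, let $h\in k(a,b,c)$ satisfy $\partial h=0$. As $z$ is transcendental over $k(a,b,c)$, the partial derivatives of $h$ satisfy $h_c=0$ and $h_a+ch_b=0$. Differentiating the second equation in $c$ gives $h_b=0$, and then $h_a=0$. This proves the claim.

Take $K=k(a^p,b^p)$ and $L=K^{1/p}=k(a,b)$. Let $X$ be the normalisation in $E$ of $\bP^1_K\times\bP^1_K$, with coordinates $c^p,z^p$. By \eqref{eq:constants}, $H^0(X,\cO_X)=E\cap L=K$. Since $EL=F$, we have $q=p$ and $Y=\bP^1_L\times\bP^1_L$, with coordinates $c,z$.

Write $H_c=\{c=\infty\}$ and $H_z=\{z=\infty\}$. In $\Omega_{F/E}$ we have
\[
db=c\,da,\qquad dc=z\,da,\qquad d(1/c)=-zc^{-2}\,da,\qquad dz=0.
\]
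So $\Omega_{Y/X}$ is generated by $c\,da$ at the generic point of $H_c$, by $z\,da$ at that of $H_z$, and by $da$ at all other points of codimension one. Therefore
\[
\divisor(da)=H_c+H_z,\qquad\fF=H_z,\qquad\fM=|H_c|.
\]
By Proposition \ref{prop:fixed}, the conductor divisor has support $H_z$.

The system $\fM$ induces the projection $c$. By \eqref{eq:constants}, $K(V_{\fM})=K(c^p)$, so $V_{\fM}=\bP^1_K$. Now
\[
[L(c^p):K(c^p)]=p^2\neq q.
\]
By Lemma \ref{lem:degree}, $f_{\fM}$ is not $L$-reduced, so the original (4) fails. The original (6) fails as well, since the movable system attached to $\bP^1_K$ is zero. By contrast, the expansion of $b$ shows that $E_0=E$, so $f$ is birational.

No other linear system helps. The Picard group of $Y$ is torsion free, so any system satisfying \eqref{eq:cbf} lies in $|H_c+H_z|$. If it also satisfies (2), its fixed part is $H_z$. Its movable part is then the whole pencil $|H_c|$, and the system is $\fC$.
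\end{example}

\begin{example}[The original (3) fails]\label{ex:curve}
Keep $E$ and $F$, but now take $K=k(a^p,b^p,c^p)$ and $L=K(a,b)$. Let $X$ be the normal projective curve over $K$ with function field $E$. It is the generic fibre of $f_{\fM}$ in Example \ref{ex:surface}, and $H^0(X,\cO_X)=K$ by \eqref{eq:constants}.

Here $Y$ is the projective line over $k(a,b,c)$ with coordinate $z$. The calculation above shows that $\fC$ has the single member $\{z=\infty\}$. So $Z$ is not regular, by Proposition \ref{prop:fixed}. Any system satisfying \eqref{eq:cbf} and (1) thus has degree one on this line and a non-zero fixed part. Its movable part is therefore zero. Yet $[L:K]=p^2\neq q$, so $X\otimes_KL$ is not reduced.
\end{example}

\begin{remark}
This locates the gap in \cite{JW}. The proof of (3) in \cite[\S5]{JW} argues that, for a non-reduced base change, the map induced by $\fM$ is not given by an $L$-point. It concludes that $\fM\neq0$. In Example \ref{ex:curve}, however, the image is a closed point with residue field $L(c)$. Part (4) is deduced in \cite[\S6]{JW} by applying (3) over $K(V_{\fM})$. There the constants can grow even if one starts from $L=K^{1/p}$.
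\end{remark}

\begin{example}[All characteristics]
For the system $\fC$ itself, the original (3) and (4) also fail when $p=2$. For any $p$, put
\[
F=k(a_1,a_2,x,y_1,y_2,z),\qquad E=k(a_1^p,a_2^p,x,y_1,y_2,z).
\]
Let $b=x+y_1a_1+y_2a_2+za_1a_2$ and $c_i=\partial_ib$. Put $G=k(a_1,a_2,b,c_1,c_2)$, so that $F=G(z)$. For $h\in G$ we have
\[
\partial_1h=h_{a_1}+c_1h_b+zh_{c_2},\qquad\partial_2h=h_{a_2}+c_2h_b+zh_{c_1}.
\]
If both vanish, then $h_{c_1}=h_{c_2}=0$, and as before $h_b=h_{a_1}=h_{a_2}=0$. So $K=G^p=E\cap G$ is algebraically closed in $E$.

Let $X$ be the normal projective curve over $K$ with function field $E$, and let $L=K(a_1,a_2,b)$. Then $R$ is spanned by the constants $1,c_1,c_2$, so $\fM=0$ and $V_{\fM}=\Spec K$. But $[L:K]=p^3$ and $q=p^2$, so $X\otimes_KL$ is not reduced.
\end{example}

\begin{example}[Fibrations are needed in (5)]\label{ex:finite}
Let $L=k(a,b)$ and $K=L^p$. Consider the regular projective plane curve $X$ with affine equation
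\[
a^px^{p^2}+b^py^{p^2}+1=0,
\]
one of the Fermat examples of \cite[\S8]{JW}. In $F$ we have $ax^p+by^p+1=0$, so $q=p$ and $R$ contains the non-constant function $(x/y)^p$. Hence $V_{\fM}=V=X$.

Let $T$ be a curve with function field $K(x^p,y^p)\subsetneq E$. Then $K(T)L=K(T)(a)$ has degree $p$ over $K(T)$. So $X\dashrightarrow T$ is $L$-reduced, but $f$ does not factor through it.
\end{example}

\end{document}
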